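\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[1-cocycles of unbounded order]{Combinatorial 1-cocycles of unbounded order and the Alexander monodromy of loops of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Roll}{Roll}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GE}{GE}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
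\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For every odd $n\ge 3$ we construct a $\Z/n\Z$-valued 1-cocycle on the space of long knots which is given by Gauss diagrams with a triangle and has combinatorial order exactly $n$.
These cocycles belong to a family obtained from the Alexander matrix by means of Steinberg symbols and a $p$-adic regulator.
We show that their values on a loop depend only on the action of the loop on the Alexander module.
Conversely, these values determine the determinant of this action on every generalized eigenspace, up to a root of unity.
We compute the pairings with the rotation, rolling, bracket and half bracket loops.
We also give a criterion, in terms of Alexander polynomials, for a product of Dehn twists along satellite tori to be detected by cocycles of finite order.
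\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isotopy of long knots is a path in the space $\K$ of long knots, and it can be recorded as a sequence of Reidemeister moves.
A combinatorial 1-cocycle adds up one weight for each move, in such a way that the total depends only on the homotopy class of the path.
When the weights count configurations of bounded size in Gauss diagrams, the cocycle is the analogue in degree one of a finite type invariant.
The basic problem is to find out what such cocycles can see.

The loops to be detected are well understood, by work of Hatcher and Budney \cite{Hat,Bud}.
Every long knot $f$ has a rotation loop $\Rot(f)$ and a zero-framed rolling loop $\Roll_0(f)$.
Connected sums have bracket loops $[f,g]_0$ and half bracket loops $\frac12[f,f]_0$.
In general, each essential torus in the knot exterior contributes loops of its own.

Much less is known about the cocycles.
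The first one, of order 3, is due to Teiblum and Turchin \cite{Tur}.
Sakai \cite{Sak} gave a cocycle of the same order by integrals, and Mortier \cite{Mor15} gave a Gauss diagram formula $\alpha_3^1$, which satisfies
\[
\alpha_3^1(\Rot(f))=v_2(f),\qquad \alpha_3^1(\Roll_0(f))=6v_3(f).
\]
Zhang \cite{Zha} recently found three formulae $\beta_1,\beta_2,\beta_3$ of order 4 and verified them with the help of a computer.
He also showed that pairing any such formula with the canonical loops yields finite type invariants.
Mortier \cite{Mor26} then found Vassiliev 1-cocycles of orders 4 and 5, using a computer search for weight systems and Moriya's collapse theorem \cite{Mya}.

In degree zero, the simplest source of invariants of unbounded order is the Alexander polynomial.
This paper constructs its counterpart in degree one.
We use Zhang's notion of combinatorial order, recalled in Section~\ref{sec:gauss}, and we write $n'$ for the odd part of an integer $n$.

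\begin{maintheorem}\label{A}
For every $n\ge3$ there is a combinatorial $1$-cocycle $\kappa_n$ on $\K$ with values in $\Z/n'\Z$, defined by Gauss diagrams with a triangle, of combinatorial order at most $n$.
\begin{enumerate}[label=(\roman*)]
\item If $n$ is odd, then $\kappa_n$ and its reduction modulo any prime factor of $n$ have combinatorial order exactly $n$.
\item For every odd $N\ge 3$, the following map is onto:
\[
(\kappa_3,\kappa_5,\dots,\kappa_N)\colon H_1(\K;\Z)\longrightarrow \Z/3\Z\oplus\Z/5\Z\oplus\dots\oplus\Z/N\Z .
\]
\end{enumerate}
\end{maintheorem}

Let $\Lambda=\Z[t^{\pm1}]$.
Let $M(f)$ be the Alexander module of $f$, and let $\Delta_f$ be the symmetric Alexander polynomial with $\Delta_f(1)=1$.
A loop $\gamma$ based at $f$ induces an automorphism $h_\gamma$ of $M(f)$, which we call its \textbf{Alexander monodromy}.

\begin{maintheorem}\label{B}
The value of $\kappa_n$ on a loop $\gamma$ depends only on the isomorphism class of the pair $(M(f),h_\gamma)$.
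For all long knots $f$ and $g$,
\[
\kappa_n(\Roll_0(f))=\kappa_n([f,g]_0)=\kappa_n\bigl(\tfrac12[f,f]_0\bigr)=0 .
\]
For every odd prime $p$ we have, with a sign independent of $f$, $n$ and $p$,
\[
\kappa_n(\Rot(f))\equiv\pm\sum_{k<n}\ell_k(f) \pmod{n\Z_p},
\qquad\text{where}\quad
\frac1p\log\frac{\Delta_f(t)^p}{\Delta_f(t^p)}=\sum_{k}\ell_k(f)(1-t)^k .
\]
\end{maintheorem}

For example, in terms of the Conway coefficients $c_2=v_2$ and $c_4$,
\[
\kappa_3(\Rot)=\pm c_2 \bmod 3,\qquad \kappa_5(\Rot)=\pm(c_4+2c_2^2+3c_2)\bmod 5 .
\]

Our main result concerns arbitrary loops.
For a root $\lambda$ of $\Delta_f$, let $\delta_\lambda(\gamma)$ be the determinant of $h_\gamma$ on the generalized $\lambda$-eigenspace of $t$ in $M(f)\otimes\overline\Q$.
Call an odd prime $p$ \textbf{good} for $f$ if it divides neither the leading coefficient of $\Delta_f$ nor the discriminant of its square-free part.
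All but finitely many primes are good.
Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$, with Frobenius automorphism $\sigma$, and put $\ell(u)=\frac1p\log(u^p/\sigma u)$ for $u\in W^\times$.
We fix an embedding of $\overline\Q$ in an algebraic closure of $W[1/p]$.

\begin{maintheorem}\label{C}
Let $p$ be good for $f$, and let $\gamma$ be a loop based at $f$.
There is a constant $c\in W$ such that, for all $n\ge 3$,
\[
\kappa_n(\gamma)\equiv c+\sum_{\lambda}\frac{\ell(\delta_\lambda(\gamma))}{(1-\lambda)^{n}}\pmod{nW},
\]
where $\lambda$ runs over the distinct roots of $\Delta_f$.
If $\kappa_n(\gamma)=0$ for all multiples $n$ of $p$, then every $\delta_\lambda(\gamma)$ is a root of unity.
Thus the cocycles $\kappa_n$ determine all the numbers $\delta_\lambda(\gamma)$ up to roots of unity.
\end{maintheorem}

This applies to the loops of satellite knots.
Let $T$ be a torus in the exterior of $f$ which bounds the exterior of a knot $g$, and let $w\ge0$ be its winding number.
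The Dehn twists along $T$ in the directions of the meridian and of the longitude of $g$ define loops $\mu_T$ and $\nu_T$ (Section~\ref{sec:loops}).

\begin{maintheorem}\label{D}
Let $T_1,\dots,T_r$ be such tori, with knots $g_i$ and winding numbers $w_i$.
Let $\gamma$ be a loop homologous to $\sum_i (a_i\mu_{T_i}+b_i\nu_{T_i})$.
If
\[
\prod_i\Delta_{g_i}(t^{w_i})^{a_iw_i}
\]
has a zero or a pole in $\mathbb C^\times$ which is not a root of unity, then $\kappa_n(\gamma)\ne0$ for some $n$.
\end{maintheorem}

\begin{corollary}\label{cor:hyp}
Let $f$ be a hyperbolic knot.
Suppose that $\Delta_f$ is not a product of cyclotomic polynomials up to a unit, and that $v_3(f)\ne0$.
Then two isotopies with the same endpoints in the component of $f$ are path-homotopic if and only if $\alpha_3^1$ and all the $\kappa_n$ agree on them.
This holds in particular for every non-fibred positive hyperbolic knot.
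\end{corollary}

The ingredients of the construction have a history.
That $K_2$ measures one-parameter families of elementary operations on a boundary matrix is the idea of Hatcher and Wagoner \cite{HW}.
The formula by which we evaluate symbols comes from the explicit reciprocity laws of Vostokov and Kato \cite{Vos,Kat}.
Our model for the classes $\kappa_n$ was symbolic dynamics.
There the gyration numbers of Boyle and Krieger \cite{BK} lead to $\Z/n\Z$-valued cocycles on a space of matrices \cite{KRW}, which Wagoner related to $K_2$ \cite{Wag}.
As far as we know, their application to loops of knots is new.
For other constructions of families of 1-cocycles, see Mortier's Kontsevich integral \cite{Mor22} and Fiedler's polynomial and tangle-valued cocycles \cite{Fie17,Fie25}.

We should also say what is not proved here.
We do not show that cocycles of finite order separate all of $H_1(\K)$.
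The $\kappa_n$ vanish on every loop that acts trivially on the Alexander module, and this is why Corollary~\ref{cor:hyp} needs $\alpha_3^1$.
Order is always understood in the combinatorial sense, and we do not address the conjecture of \cite{Zha} that it agrees with Vassiliev's.
The method also says nothing at the prime 2.

\begin{question}
The classes $\kappa_3$ and $\alpha_3^1\bmod 3$ agree up to sign on the four families of canonical loops.
Is every $\kappa_n$ the reduction of an integral cocycle of order $n$?
If so, can the lifts be chosen to detect the rolling loop whenever $\Delta_f\neq1$?
\end{question}

\subsection{Plan of the paper}
Section~\ref{sec:long} fixes notation for loops and Gauss diagrams.
In Section~\ref{sec:symbols} we attach a weight to an isomorphism between modules with given presentations.
Section~\ref{sec:cocycles} applies this to Reidemeister moves and produces the cocycles.
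The pairings are computed in Section~\ref{sec:pairing}.
The appendix verifies the Steinberg relation for our symbol.

\section{Loops and Gauss diagrams}\label{sec:long}

\subsection{Loops in the space of long knots}\label{sec:loops}
Let $X_f$ be the exterior of $f$.
By \cite{Hat,Bud}, the group $\pi_1(\K,f)$ is the mapping class group of $X_f$ relative to its boundary.
The loops $\mu_T$ and $\nu_T$ are defined through this identification.
If $T$ is parallel to $\partial X_f$, they are $\Rot(f)^{\pm1}$ and $\Roll_0(f)^{\pm1}$.
If $f$ is hyperbolic, then $\pi_1(\K,f)\cong\Z^2$, and these two loops generate a subgroup of finite index.

The bracket loop $[f,g]_0$ pushes a small copy of $f$ along $g$ and then a small copy of $g$ along $f$, using zero framings.
When $f=g$, the first half of it is the loop $\frac12[f,f]_0$.

\subsection{Gauss diagrams and combinatorial order}\label{sec:gauss}
A \textbf{Gauss diagram} $D$ is a finite set of signed arrows on an oriented line.
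An arrow $c$ has a foot $u_c$ (the undercrossing), a head $o_c$ and a sign $\epsilon_c$.
We do not require $D$ to come from a knot.
Reidemeister moves make sense for all Gauss diagrams.

Let $m$ be an R3 move, and let $S$ be a set of arrows not involved in it.
We write $m_S$ for the move obtained by erasing all the uninvolved arrows that are not in $S$.
Following \cite{Zha}, a 1-cocycle is \textbf{defined by Gauss diagrams with a triangle, with combinatorial order at most $n$}, if R1 and R2 moves have weight zero and each R3 move has weight
\[
\sum_{|S|\le n-2}C(m_S).
\]
Here $C$ is a function of the signed configuration $m_S$, including the type of the move, and it changes sign when the move is reversed.
The order is exactly $n$ if no cohomologous cocycle has order at most $n-1$.

A function from a cube $\{0,1\}^E$ to an abelian group has \textbf{degree at most $k$} if its alternating sums over all faces of dimension greater than $k$ vanish.
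Suppose that a weight $w$ is defined on the R3 moves of all Gauss diagrams and changes sign under reversal.
Suppose also that $S\mapsto w(m_S)$ has degree at most $n-2$ for each $m$.
Then Möbius inversion shows that $w$ has the form above, with
\begin{equation}\label{eq:mobius}
C(m_S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\,w(m_{S'}).
\end{equation}

\subsection{The Alexander matrix}
Put $x=1-t$, and $x_c=1-t^{\epsilon_c}$ for each arrow $c$.
Take one generator $y_c$ for each arrow.
The \textbf{value} at a point $s$ of the line is $v(s)=\sum_{u_d<s}y_d$.
The module $M(D)$ is the $\Lambda$-module with generators $y_c$ and relations
\begin{equation}\label{eq:rel}
r_c=y_c-x_c\bigl(v(o_c)-v(u_c)\bigr).
\end{equation}
Let $A(D)$ be the square matrix with rows $r_c$, the arrows being ordered by their feet.
It is congruent to the identity modulo $x$.

Suppose that $D$ is a diagram of $f$, and let $\pi$ be the knot group, based high above the plane of projection.
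Then \eqref{eq:rel} is the Wirtinger relation read in $\pi'/\pi''$, where $v(s)$ is the class of the Wirtinger generator at $s$ divided by the one at $-\infty$.
Hence $M(D)=M(f)=H_1(X_f;\Lambda)$, and $\det A(D)$ is $\Delta_f$ times a power of $t$.

The modules $M(f)$ form a local system on $\K$, whose monodromy is $h_\gamma$.
Parallel transport along a Reidemeister move fixes the values $v(s)$ at all points $s$ outside the disc of the move.
These values generate the module, so they determine the transport.

\section{Steinberg symbols and presentation matrices}\label{sec:symbols}

Throughout this section $p$ is a fixed odd prime.

\subsection{The symbol}
Let $R=W[[x]]$, which contains $\Lambda$ through $t=1-x$.
Let $\varphi$ be the continuous endomorphism of $R$ that extends $\sigma$ and sends $t$ to $t^p$.
For $f\in R^\times$ put
\[
\ell(f)=\frac1p\log\frac{f^p}{\varphi(f)}\in R .
\]
Then $\ell$ is a homomorphism, and $\ell(\pm t^k)=0$.
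Consider the group
\[
\cA=R\,dx/dR\;\cong\;\prod_{n\ge1}W/nW,
\]
where the $n$-th component of a form is its coefficient of $x^{n-1}dx$.
Multiplication by $2$ is invertible on $\cA$.
For $f,g\in R^\times$ define
\begin{equation}\label{eq:theta}
\theta(f,g)=\ell(f)\dlog g-\ell(g)\dlog f+\ell(g)\,d\ell(f)\in\cA .
\end{equation}

\begin{proposition}\label{prop:theta}
There is a homomorphism $\theta\colon K_2(R)\to\cA$ sending $\{f,g\}$ to $\theta(f,g)$.
\end{proposition}

\begin{proof}
The ring $R$ is local with infinite residue field.
By \cite{vdK}, the group $K_2(R)$ is therefore generated by the symbols $\{f,g\}$, subject only to bimultiplicativity and to $\{f,1-f\}=1$ whenever $f$ and $1-f$ are units.
Formula \eqref{eq:theta} is bimultiplicative.
The second relation is checked in Appendix~\ref{app}.
\end{proof}

\subsection{A central extension}
Fix a countably infinite set $\mathbb I$ of indices.
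All matrices are indexed by $\mathbb I$, and a square matrix on a finite subset is extended by the identity.
For a commutative ring $O$, let $\GE(O)$ be the group generated by the elementary matrices $e_{ij}(r)$ and by the diagonal matrices $\diag_i(u)$ having a unit $u$ in position $i$.

Let $\St(O)$ be the Steinberg group on two copies $\mathbb I\sqcup\bar{\mathbb I}$ of the index set, with its usual elements $\mathsf x_{ij}(r)$ and $\mathsf h_{ij}(u)$ \cite{Mil}.
Pull it back along $g\mapsto g\oplus(g^{\mathsf T})^{-1}$.
This gives a central extension $\tilde G(O)$ of $\GE(O)$ by $K_2(O)$, natural in $O$.
In it, $e_{ij}(r)$ and $\diag_i(u)$ have the lifts
\[
X_{ij}(r)=\mathsf x_{ij}(r)\,\mathsf x_{\bar\jmath\,\bar\imath}(-r),\qquad H_i(u)=\mathsf h_{i\bar\imath}(u).
\]
The following rules come directly from the relations in \cite[\S\S5, 9]{Mil}.
\begin{enumerate}[label=(S\arabic*)]
\item The $X_{ij}(r)$ satisfy the Steinberg relations.
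For any ordering of the indices, they therefore define a homomorphic lift of the upper unitriangular group, and one of the lower unitriangular group.
We call these lifts \emph{standard}.
\item The elements $X$ and $H$ formed with indices in one set commute with those formed with indices in a disjoint set.
\item $H_i(u)H_i(v)=\{u,v\}H_i(uv)$. Hence $[H_i(u),H_i(v)]=\{u,v\}^2$.
\item Conjugation by a lift of a block diagonal matrix takes standard lifts of block unitriangular matrices to standard lifts.
Conjugation by a lift of a permutation matrix permutes the indices of the $X_{ij}(r)$ and of the $H_i(u)$.
\end{enumerate}
The first part of (S4) is checked on the generators of the diagonal blocks.
We only use it for diagonal matrices, or over the local ring $R$, where every invertible block is a product of such generators.

Suppose that $A$ is a matrix on a finite ordered set, whose leading principal minors are units.
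Then $A=L\,\diag(d_i)\,U$ uniquely, with $L$ lower and $U$ upper unitriangular.
We call the $d_i$ the \textbf{pivots} of $A$, and we put
\[
s(A)=\tilde L\cdot\prod_iH_i(d_i)\cdot\tilde U,
\]
where $\tilde L$ and $\tilde U$ are the standard lifts.

Let $\hat G$ be the push-out of $\tilde G(R)$ along $\frac12\theta$.
It is a central extension of $\GL(R)$ by $\cA$.
If two of its elements $g,g'$ differ by $a\in\cA$, we write $g=g'+a$.
By (S3), $[H_i(u),H_i(v)]=\theta(u,v)$ in $\hat G$.

\begin{lemma}\label{lem:scalar}
Let $A$ be an invertible matrix over $R$ on a finite set $J$, and let $u\in R^\times$.
The commutator of a lift of $A$ with a lift of the scalar matrix $u\cdot1_J$ is $\theta(\det A,u)$.
\end{lemma}

\begin{proof}
The commutator is a homomorphism in $A$.
It vanishes on elementary matrices by (S4).
On $\diag_i(v)$ it equals $\theta(v,u)$, by (S2) and (S3).
\end{proof}

\subsection{The weight of an isomorphism}
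We shall use two pairs consisting of a subring $O\subset R$ and a subgroup $Z\subset\cA$:
\[
(O,Z)=(\Lambda,0)\qquad\text{and}\qquad(O,Z)=\bigl(W[t^{\pm1}],\;W\cdot dt/t\bigr).
\]
For a regular ring $B$, the fundamental theorem of $K$-theory gives $K_i(B[t^{\pm1}])=K_i(B)\oplus K_{i-1}(B)$, the second summand being embedded by product with $t$ \cite[V.6]{Wei}.
In both cases it follows that $\GL(O)=\GE(O)$.
It also follows that $\theta(K_2(O))\subset Z$.
Indeed, $K_2(\Lambda)$ has exponent 2, while $\theta(u,v)=0$ and $\theta(u,t)=\ell(u)\,dt/t$ for $u,v\in W^\times$.

So any two lifts of $P\in\GL(O)$ to $\tilde G(O)$ have the same image $\hat P$ in $\hat G/Z$, and $P\mapsto\hat P$ is a homomorphism.

A \textbf{presentation} is a square matrix $A$ over $O$ which is invertible over $R$, together with a lift $\hat A\in\hat G/Z$.
Its module $M(A)$ consists of the row vectors over $O$ modulo the row space of $A$.
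If $PAQ=A'$ with $P,Q\in\GL(O)$, then $v\mapsto vQ$ induces an isomorphism $M(A)\to M(A')$.

\begin{proposition}\label{prop:weight}
Every isomorphism $h\colon M(A)\to M(A')$ is induced by such a pair $(P,Q)$.
The element $w(h)\in\cA/Z$ defined by
\[
\hat P\,\hat A\,\hat Q=\hat A'+w(h)
\]
does not depend on the pair, and $w$ is additive under composition.
For an automorphism $h$, it does not depend on the presentation either.
\end{proposition}

\begin{proof}
The first assertion is Fitting's lemma.
After a permutation, we may assume that $A$ and $A'$ live on disjoint sets of indices.
Let $F$ and $F'$ be matrices lifting $h$ and $h^{-1}$, and put
\[
(v,v')Q=\bigl(v-v'F',\;v'+(v-v'F')F\bigr).
\]
This is a product of two shears.
The class of $(v,v')$ in $M(A)$ is $[v]$, and the class of its image in $M(A')$ is $h[v]$.
So the rows of $AQ$ and the rows of $A'$ are two bases of the same module, which gives $P$.

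The quantity $w$ is additive under composition of pairs.
To show that it depends only on $h$, it is therefore enough to treat a pair with $PAQ=A$ that induces the identity.
In this case $Q=1+FA$ for some matrix $F$ over $O$, and hence $P=(1+AF)^{-1}$.
Let $\mathcal S$ be the group of those $Q'\in\GL(O)$ for which
\[
AQ'A^{-1}\in\GL(O)\qquad\text{and}\qquad \hat A\,\hat Q'\hat A^{-1}=\widehat{AQ'A^{-1}} .
\]
We must show that $Q\in\mathcal S$.
Use block notation for a finite set of indices supporting $A$ and $F$, and a disjoint copy of that set.
By (S2) and (S4), the group $\mathcal S$ contains the matrices
\[
\begin{pmatrix}1&Y\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\YA&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&P\end{pmatrix}
\]
for all $Y$ over $O$.
The identity
\[
\begin{pmatrix}1&F\\0&1\end{pmatrix}\begin{pmatrix}1&0\\A&1\end{pmatrix}
=\begin{pmatrix}1&0\\PA&1\end{pmatrix}\begin{pmatrix}Q&0\\0&P\end{pmatrix}\begin{pmatrix}1&Q^{-1}F\\0&1\end{pmatrix}
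\]
now shows that $Q\in\mathcal S$.

Finally, additivity implies that conjugate automorphisms have the same weight.
This proves the last assertion.
\end{proof}

\subsection{Two rules for computing weights}
Here $O=\Lambda$, and matrices are lifted by $s$.
By (S4), an order-preserving relabelling of the indices has weight zero.
So we may work with abstract ordered index sets.

\begin{lemma}\label{lem:delete}
Let $A\equiv1 \bmod x$.
Suppose that in row $k$, or in column $k$, the only nonzero entry is the diagonal one, and that this entry $a$ is a power of $t$.
Let $A'$ be obtained by deleting row $k$ and column $k$.
Then the isomorphism $M(A)\to M(A')$ fixing the other generators has weight zero.
\end{lemma}

\begin{proof}
We treat the case of a row, the other being symmetric.
For a column vector $\beta$ with $\beta_k=0$, let $E(\beta)$ be the identity matrix with $\beta$ added to column $k$.
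Then $A=\diag_k(a)E(\beta)A'$ for some $\beta$ over $\Lambda$.

Write $A'=L\diag(d_i)U$.
Split $L^{-1}\beta$ as $\beta_++\beta_-$, where $\beta_+$ has entries after $k$ and $\beta_-$ has entries before $k$.
Then $E(\beta)L=L\,E(\beta_+)E(\beta_-)$, and by (S4) this also holds for the standard lifts.
The matrix $E(\beta_+)$ is lower unitriangular.
The matrix $E(\beta_-)$ is upper unitriangular and can be moved across the diagonal factor.
Hence $\widehat{E(\beta)}\,s(A')=s(E(\beta)A')$.
The $k$-th pivot of this matrix is $1$, so multiplying on the left by $H_k(a)$ gives $s(A)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $b<c$ be consecutive indices and let $r=\pm1$.
Let $A'$ be $Ae_{cb}(r)$ or $e_{bc}(r)A$.
Suppose that $A$ and $A'$ have pivots $d_i$ and $d_i'$, and put $u=d_b'/d_b$.
Then, in the two respective cases,
\[
s(A)X_{cb}(r)=s(A')+\tfrac12\theta(d_b/d_c,\,u),\qquad
X_{bc}(r)s(A)=s(A')-\tfrac12\theta(d_b/d_c,\,u).
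\]
\end{lemma}

\begin{proof}
Consider the first case.
Write the upper factor of $A$ as $e_{bc}(\beta)U_0$, where $U_0$ is block unitriangular with respect to the block $\{b,c\}$ and singleton blocks.
Then $u=1+r\beta$.
By (S4) we can move $X_{cb}(r)$ to the left of $\tilde U_0$.
Next,
\[
X_{bc}(\beta)X_{cb}(r)=X_{cb}(r/u)\,H_b(u)H_c(u^{-1})\,X_{bc}(\beta/u)
\]
in $\hat G$.
Indeed, the two sides lift the same matrix and are defined over $\Z[u^{\pm1}]$, whose $K_2$ has exponent 2.
The factor $X_{cb}(r/u)$ is moved across the diagonal factor and absorbed in $\tilde L$.
It remains to merge the diagonal factors.
By (S3) this contributes $\frac12\theta(d_b,u)+\frac12\theta(d_c,u^{-1})$.

The second case is the same, except that the diagonal factors are merged in the opposite order.
\end{proof}

\section{1-cocycles of unbounded order}\label{sec:cocycles}

We lift every Alexander matrix $A(D)$ by $s$.
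We shall see that each Reidemeister move $m\colon D\to D'$ of Gauss diagrams induces an isomorphism $M(D)\to M(D')$ fixing the values outside the move.
Its weight is denoted by $w(m)\in\cA$.
The reverse move has the opposite weight.

\subsection{R1 and R2 moves}

\begin{proposition}\label{prop:R12}
R1 and R2 moves have weight zero.
\end{proposition}

\begin{proof}
If $c$ is the arrow of a kink, then $r_c$ is $y_c$ or $t^{\epsilon_c}y_c$.
So Lemma~\ref{lem:delete} applies.

Let $b<c$ be the arrows of an R2 move.
Their feet are adjacent, their heads are adjacent, and their signs are opposite.
Put $\tau=t^{\epsilon_b}$ and $z=v(o_b)-v(u_b)$.
Then
\[
r_b=y_b-(1-\tau)z,\qquad r_c=y_c-(1-\tau^{-1})(z-y_b),
\]
and therefore $r_c+\tau^{-1}r_b=y_b+y_c$.
The generators $y_b$ and $y_c$ occur in $z$, and in all other relations, only through their sum.
Consequently, in
\[
A'=e_{cb}(\tau^{-1})\,A(D)\,e_{cb}(-1),
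\]
row $c$ and column $b$ are those of the identity matrix.
Deleting the indices $b$ and $c$ from $A'$ gives the matrix of the diagram without these two arrows.
By Lemma~\ref{lem:delete}, this deletion has weight zero.

It remains to pass from $A(D)$ to $A'$.
Left multiplication by a lower unitriangular matrix is compatible with $s$.
The pivots of $A'$ at $b$ and $c$ both equal $1$, so Lemma~\ref{lem:step} gives $s(A')X_{cb}(1)=s(A'e_{cb}(1))$.
Hence this step has weight zero as well.
\end{proof}

\subsection{R3 moves}

\begin{proposition}\label{prop:R3}
Let $m$ be an R3 move and let $n\ge 2$.
The $n$-th component of $w(m_S)$ lies in $\Z_p/n\Z_p$, and it has degree at most $n-2$ as a function of $S$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to one type.}
Inside its disc, every oriented R3 move can be replaced by a sequence of R2 moves and positive braid-like R3 moves \cite{Pol}.
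The composite isomorphism fixes the values outside the disc, and these generate the module.
The sequence does not depend on the arrows outside the disc.
By Proposition~\ref{prop:R12}, we may therefore assume that $m$ is the move $\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$.

\emph{Step 2: the isomorphism.}
Let $v_1,v_2,v_3$ be the incoming values on the top, middle and bottom strands.
Let $a,b,c$ be the top--middle, top--bottom and middle--bottom crossings.
With $\xi=\eta=x$, the relations before the move are
\[
r_a=y_a-\xi(v_1-v_2),\qquad r_b=y_b-\xi(v_1-v_3),\qquad r_c=y_c-\eta(v_2+y_a-v_3-y_b).
\]
After the move, they are $r_a'=r_a$ and
\[
r_b'=y_b'-\xi(v_1-v_3-y_c'),\qquad r_c'=y_c'-\eta(v_2-v_3).
\]
Substitute
\[
y_b'=y_b+\eta(y_a-y_b),\qquad y_c'=y_c-\eta(y_a-y_b).
\]
The sum $y_b+y_c$ is preserved, so the $v_i$ and all the other relations are unchanged.
For arbitrary $\xi$ and $\eta$, a direct computation gives
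\[
r_c'=r_c,\qquad r_b'=(1-\eta)r_b+\eta r_a+\xi r_c .
\]
Thus $A'=PAQ$.
Here $P$ and $Q^{-1}$ are products of $\diag_b(1-\eta)$ and of elementary matrices whose off-diagonal entry is $\pm\xi$ or $\pm\eta$.
Note that $b$ and $c$ exchange their places in the ordering.

\emph{Step 3: switching arrows off.}
For each arrow $d$ outside the triangle, introduce a variable $\omega_d\in\{0,1\}$ and replace $x_d$ by $\omega_dx_d$.
Introduce two more such variables, and put $\xi=\omega_1x$ and $\eta=\omega_2x$.
Step 2 applies for every choice of $\omega$ and gives a weight $w(\omega)$.

An arrow $d$ that is switched off has the relation $r_d=y_d$.
By Lemma~\ref{lem:delete}, it can be deleted on both sides of the move without changing the weight.
Two things follow.
\begin{itemize}
\item If $\omega_1=\omega_2=1$, then $w(\omega)=w(m_S)$ with $S=\{d:\omega_d=1\}$.
\item If $\omega_1=0$ or $\omega_2=0$, then $w(\omega)=0$.
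Indeed, after deleting $a$ and $b$ in the first case, or $c$ in the second, the two ordered matrices coincide and the isomorphism is the identity.
\end{itemize}
So the alternating sum of $w(m_S)$ over a face of dimension $k$ equals, up to sign, an alternating sum of $w(\omega)$ over a face of dimension $k+2$.
It is now enough to show that the $n$-th component of $w(\omega)$ lies in $\Z_p/n\Z_p$ and has degree at most $n$.

\emph{Step 4: the degree.}
Let $B_k$ be the group of $\Z$-valued functions of degree at most $k$ on the cube of all the variables $\omega$.
Consider the ring
\[
\cR=\prod_{k\ge0}B_k\,x^k
\]
and its ideal $I$ of series without constant term.
Then $\cR/I=\Z$, and $1+I$ consists of units.

The matrices $A$, $A'$, $P$ and $Q$ are defined over $\cR$ and are congruent to $1$ modulo $I$.
Lift $P$ and $Q$ factor by factor, using the elements $X$ and $H$.
Then in $\tilde G(\cR)$ we have
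\[
\tilde P\,s(A)\,\tilde Q=\zeta\cdot s(A'),\qquad \zeta\in\ker\bigl(K_2(\cR)\to K_2(\cR/I)\bigr).
\]
At every vertex of the cube, the factors of $P$ and $Q$ specialize to matrices over $\Lambda$.
Hence $w(\omega)=\frac12\theta(\zeta(\omega))$.

Since $I$ lies in the Jacobson radical, the kernel above is generated by the Dennis--Stein symbols $\langle r,q\rangle$ with $r\in I$ and $q\in\cR$ \cite[Theorem III.5.11.1]{Wei}.
These satisfy
\[
\langle r,q\rangle\langle r,q'\rangle=\langle r,q+q'-rqq'\rangle,
\qquad
\langle r,q\rangle=\{q,1-rq\}^{-1}\ \text{ if $q$ is a unit.}
\]
The symbols $\langle r,\pm1\rangle$ have order at most 2.
Multiplying by them, we can make the constant term of $q$ equal to $1$.
So, modulo 2-torsion, $\zeta$ is a finite product of symbols $\{f,g\}$ with $f,g\in1+I$.

For such an $f$, the coefficient of $x^k$ in $\log f$ lies in $B_k\otimes\Q$.
The same holds for $\ell(f)=\log f-\frac1p\varphi(\log f)$, because $\varphi(x)\in x\Z[x]$.
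Therefore the coefficient of $x^{n-1}dx$ in the form \eqref{eq:theta} is a function in $B_n\otimes\Q$.
Its values are $p$-integral.
This finishes the proof.
\end{proof}

\begin{definition}
For a generic path $\gamma$, let $\kappa^{(p)}(\gamma)\in\cA$ be the sum of the weights of its Reidemeister moves.
For $n\geq 3$, let $\kappa_n(\gamma)$ be the element of
\[
\Z/n'\Z=\prod_{p\text{ odd}}\Z_p/n\Z_p
\]
whose $p$-part is the $n$-th component of $\kappa^{(p)}(\gamma)$.
\end{definition}

\begin{theorem}[Cocyclicity]\label{thm:cocycle}
The map $\kappa_n$ is a combinatorial $1$-cocycle defined by Gauss diagrams with a triangle, of combinatorial order at most $n$.
On a loop, $\kappa^{(p)}(\gamma)=w(h_\gamma)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weight}, $\kappa^{(p)}(\gamma)$ is the weight of the parallel transport along $\gamma$.
This transport depends only on the path-homotopy class of $\gamma$.
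The Gauss diagram formula follows from Propositions~\ref{prop:R12} and~\ref{prop:R3} and from \eqref{eq:mobius}.
\end{proof}

\begin{remark}
The weights can be computed explicitly.
When $\xi=\eta=x$, the isomorphism of Step 2 is also given by $y_c'=y_b-y_a$ and $y_b'=y_c+y_a$.
Then $r_c'=r_b-r_a$ and $r_b'=r_c+r_a$.
So, with both matrices written in the order of the feet, $A'$ is the conjugate of $A$ by the integer matrix $e_{ba}(-1)e_{ca}(1)$.
Write this matrix as a word in the $e_{i,i\pm1}(\pm1)$.
By Lemma~\ref{lem:step}, each letter contributes one symbol $\pm\frac12\theta(d_i/d_{i+1},\,d_i'/d_i)$, whose entries are ratios of leading principal minors.
\end{remark}

\section{Pairing with loops}\label{sec:pairing}

\subsection{Dehn twists}
Let $T\subset X_f$ bound the exterior $X_g$ of a knot $g$, and let $Y$ be the other side of $T$.
In this subsection $w\geq 0$ is the winding number of $T$.
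Thus the meridian of $g$ maps to $t^{\pm w}$, and its longitude maps to $1$.

We take the twists $\mu_T$ and $\nu_T$ to be the identity on $Y$.
On $X_g$ they are isotopic to the identity, by an isotopy that moves $T$ once along the twisting curve.
So $\nu_T$ acts trivially on $H_1(X_g;\Lambda)$, and $\mu_T$ acts by $t^{\pm w}$.
We choose the direction of $\mu_T$ so that it acts by $t^w$.

\begin{lemma}\label{lem:twist}
The monodromy of $\nu_T$ is the identity, and so is that of $\mu_T$ if $w=0$.
In general $\delta_\lambda(\mu_T)=\lambda^{wk}$, where $k$ is the order of vanishing of $\Delta_g(t^w)$ at $\lambda$.
\end{lemma}

\begin{proof}
The groups $\pi_1(T)$ and $\pi_1(X_g)$ have the same image in $H_1(X_f)$.
So $H_0(T;\Lambda)\to H_0(X_g;\Lambda)$ is an isomorphism.
By the Mayer--Vietoris sequence, the map
\[
H_1(X_g;\Lambda)\oplus H_1(Y;\Lambda)\longrightarrow M(f)
\]
is onto.
This proves the first sentence.
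It also shows that $\mu_T$ acts by $t^w$ on the image of $H_1(X_g;\Lambda)$ and trivially on the quotient.

If $\lambda^w=1$, it follows that $\delta_\lambda(\mu_T)=1$, as claimed.
Otherwise $H_1(T;\Lambda)=\Lambda/(t^w-1)$ has no $\lambda$-part.
The $\lambda$-part of $H_1(X_g;\Lambda)$ then injects into that of $M(f)$.
It has dimension $k$, because $H_1(X_g;\Lambda)$ is obtained from $M(g)$ by the base change $t\mapsto t^w$.
\end{proof}

\subsection{The canonical loops}

\begin{proof}[Proof of Theorem~\ref{B}]
The first assertion follows from Theorem~\ref{thm:cocycle} and Proposition~\ref{prop:weight}.

Take $T$ parallel to $\partial X_f$.
We find that $\Roll_0(f)$ acts trivially on $M(f)$, and that $\Rot(f)$ acts by $t^{\pm1}$, with a universal sign.
Multiplication by $t$ is induced by the scalar matrices $P=t^{-1}$ and $Q=t$.
By Lemma~\ref{lem:scalar}, its weight is
\[
\theta(\det A(D),\,t)=\ell(\Delta_f)\,\frac{dt}{t}=-\Bigl(\sum_k\ell_k(f)x^k\Bigr)\frac{dx}{1-x}.
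\]
Taking the coefficient of $x^{n-1}dx$ gives the formula for the rotation loop.

For the bracket loop, choose diagrams of writhe zero.
We have $M(f\#g)=M(f)\oplus M(g)$, where $M(f)$ is generated by the differences of values on the small copy of $f$.
The two ends of this copy carry the same value, so pushing it along $g$ does not affect the values on $g$.
When it passes under a crossing of sign $\epsilon$, the differences are multiplied by $t^{\pm\epsilon}$, with a universal sign.
When it passes over a crossing, they are unchanged.
Since the writhe of $g$ is zero, the push preserves both summands and acts trivially on each.
The same holds when $g$ is pushed along $f$.
So $[f,g]_0$ has trivial monodromy.

Finally, the square of $\frac12[f,f]_0$ is $[f,f]_0$, and $n'$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Existence is Theorem~\ref{thm:cocycle}.
Let $n=2k+1$, and let $p$ be a prime factor of $n$.
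Write $\log\Delta_f=\sum_jL_j(f)x^j$.
Since $\varphi(x)=px+O(x^2)$, we have
\begin{equation}\label{eq:top}
F:=\sum_{j<n}\ell_j=(1-p^{2k-1})L_{2k}+\bigl(\text{a linear combination of the }L_j\text{ with }j<2k\bigr).
\end{equation}

(i) Each $L_j$ is a rational Vassiliev invariant of order at most $j$.
Up to invariants of lower order and products of Conway coefficients, $L_{2k}$ is the Conway coefficient $c_{2k}$.
The wheel with $2k$ legs is a primitive integral combination of chord diagrams, on which the weight system of $c_{2k}$ takes the value $-2$ (see \cite{CDM}).
So the $\Z_p$-valued invariant $F$ takes the value $-2(1-p^{2k-1})$ on an integral combination of singular knots with $n-1$ double points.
This value is a unit.
Hence $\kappa_n(\Rot(\cdot))\bmod p$ is not of order at most $n-2$.

On the other hand, a cocycle of combinatorial order at most $n-1$ over a field pairs with $\Rot$ to give an invariant of order at most $n-2$ \cite[Theorem 1(ii)]{Zha}.
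So $\kappa_n\bmod p$ has order exactly $n$, and therefore so does $\kappa_n$.

(ii) By Seifert's realization theorem, there is a knot $f$ with $\Delta_f=1+(t-2+t^{-1})^k$.
For this knot $L_j=0$ when $j<2k$, and $L_{2k}=1$.
By Theorem~\ref{B} and \eqref{eq:top}, the element $\kappa_n(\Rot(f))$ generates $\Z/n\Z$, while $\kappa_j(\Rot(f))=0$ for all $j<n$.
These loops give a triangular system of generators.
\end{proof}

\subsection{Arbitrary loops}

\begin{proof}[Proof of Theorem~\ref{C}]
We use Proposition~\ref{prop:weight} for the ring $O=W[t^{\pm1}]$.
Thus we compute $w(h_\gamma)$ modulo $W\cdot dt/t$, and we are free to choose the presentation of $M(f)\otimes W$.

Since $\Delta_f(1)=1$, the matrix $A(D)$ remains injective modulo $p$.
So $M(f)\otimes W$ has no $p$-torsion.
It is annihilated by $\Delta_f$, whose extreme coefficients are units in $W$.
It is therefore a free $W$-module of finite rank.
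Because $p$ is good, the roots $\lambda$ lie in $W$ and are pairwise distinct modulo $p$.
None of them is congruent to $0$ or $1$.
Hence $M(f)\otimes W$ is the direct sum of the generalized eigenspaces of $t$.
By (S2), the weight of $h_\gamma$ is the sum of the weights of its restrictions to them.

On the $\lambda$-summand, $t$ acts by $\lambda+N$ with $N$ nilpotent, and $h_\gamma$ acts by a matrix $U$ over $W$ commuting with $N$.
This summand has the presentation
\[
B=(t-\lambda)-N=(t-\lambda)\,B_0,\qquad B_0=1-(t-\lambda)^{-1}N,
\]
where the factorization takes place over $R$.
The monodromy is induced by the pair $(U^{-1},U)$, so its weight is the commutator $[\hat U^{-1},\hat B]$.

Choose a basis adapted to the kernels of the powers of $N$.
Then $B_0$ is block unitriangular and $U$ is block triangular.
By (S1) and (S4), $\hat U$ commutes with the standard lift of $B_0$.
So Lemma~\ref{lem:scalar} gives
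\[
[\hat U^{-1},\hat B]=\theta(\delta_\lambda^{-1},\,t-\lambda)=-\ell(\delta_\lambda)\dlog(t-\lambda).
\]
Put $z_\lambda=(1-\lambda)^{-1}$.
Then $-\dlog(t-\lambda)=\sum_nz_\lambda^n\,x^{n-1}dx$.
The form $-dt/t$ has the same expansion, with $z_0=1$.
This proves the congruence.

Now suppose that $\kappa_n(\gamma)=0$ for all multiples $n$ of $p$.
Put $c_0=c$ and $c_\lambda=\ell(\delta_\lambda)$, and take $n=jp^k$ with $j,k\geq 1$.
We obtain
\[
\sum_{\lambda}c_\lambda\bigl(z_\lambda^{p^k}\bigr)^j\equiv0\pmod{p^k},
\]
where the sum now includes $\lambda=0$.
The $z_\lambda^{p^k}$ are units, and they are pairwise distinct modulo $p$.
By Vandermonde's determinant, every $c_\lambda$ is divisible by $p^k$.
As $k$ is arbitrary, $\ell(\delta_\lambda)=0$, which means that $\delta_\lambda^p=\sigma(\delta_\lambda)$.

Write $\delta_\lambda$ as a Teichmüller representative times an element $1+e$ with $e\in pW$.
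Then $(1+e)^p=1+\sigma(e)$, and comparing valuations gives $e=0$.
So $\delta_\lambda$ is a root of unity.
The last assertion of the theorem follows because $\kappa_n$ and $\delta_\lambda$ are homomorphisms on $\pi_1(\K,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\lambda$ be a zero or a pole as in the statement, of order $k\ne0$.
It is a root of $\Delta_f$, since each $\Delta_{g_i}(t^{w_i})$ divides $\Delta_f$.
By Lemma~\ref{lem:twist}, $\delta_\lambda(\gamma)=\lambda^k$, which is not a root of unity.
Now apply Theorem~\ref{C} with any good prime.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Let $\gamma$ be a loop on which all the listed cocycles vanish.
Some positive power of $\gamma$ has the form $\Rot(f)^a\Roll_0(f)^b$.
The primitive polynomial $\Delta_f$ has a root that is not a root of unity, so Theorem~\ref{D} gives $a=0$.
Then $6b\,v_3(f)=0$, and so $b=0$.
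Since $\pi_1(\K,f)$ is torsion-free, $\gamma$ is trivial.

For the last sentence, a nontrivial positive knot has $v_3\neq0$ \cite{Sto}.
If it is not fibred, its Alexander polynomial is not monic \cite{Cro}, and so it is not a product of cyclotomic polynomials.
\end{proof}

The same proof works if $\alpha_3^1$ is replaced by any integral cocycle that is nonzero on $\Roll_0(f)$.
The formulae of \cite[Theorem 2]{Zha} tell when $\beta_1$ or $\beta_2$ has this property.

\appendix
\section{The Steinberg relation}\label{app}

The following lemma is a known form of the integrality of Coleman's $p$-adic dilogarithm \cite{Col,Kat}.
We include a proof for completeness.

\begin{lemma}
If $f$ and $1-f$ are units of $R$, then $\theta(f,1-f)=0$ in $\cA$.
\end{lemma}

\begin{proof}
Put $l=\ell(f)$ and $z=f^p$, so that $\varphi(f)=ze^{-pl}$.
Then $\ell(1-f)=E+F(z,l)$, where
\[
E=\frac1p\log\frac{(1-f)^p}{1-z},\qquad F(z,s)=\frac1p\log\frac{1-z}{1-ze^{-ps}} .
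\]
We have $F=\sum_{k\ge1}p^{k-1}a_k(z)s^k/k!$ with $a_k\in\Z[z,(1-z)^{-1}]$.
Since $p$ is odd, the numbers $p^{k-1}/(k+1)!$ are $p$-integral and tend to zero.
So $G=\int_0^lF(z,s)\,ds$ converges in $R$.

Differentiating $F$ gives $p\,z\,\partial_zF=-\frac z{1-z}-\partial_sF$.
Hence, writing $F$ for $F(z,l)$,
\[
dG=F\,dl-\Bigl(\frac{lz}{1-z}+F\Bigr)\dlog f,
\qquad
dE=\dlog(1-f)+\frac z{1-z}\dlog f .
\]
Substituting in \eqref{eq:theta}, we get
\[
\theta(f,1-f)=l\dlog(1-f)-(E+F)(\dlog f-dl)=d(lE+G)-E\dlog f .
\]

It remains to treat $E\dlog f$.
Let $q$ be a power of $p$, and regard $f$ as an indeterminate for a moment.
Modulo $q$, the expression $E$ lies in the ring $(\Z/q)[f,(1-f)^{-1}]$, which embeds in $(\Z/q)[[f]]$.
Its expansion there is $-\sum_{p\nmid k}f^k/k$.
The coefficients are periodic modulo $q$, so
\[
E\equiv-\frac1{1-f^q}\sum_{0<k<q,\;p\nmid k}\frac{f^k}{k}\pmod q .
\]
Returning to $f\in R$ and using $d(f^q)\equiv0$, we obtain
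\[
E\dlog f\equiv-d\Bigl(\frac1{1-f^q}\sum_{0<k<q,\;p\nmid k}\frac{f^k}{k^2}\Bigr)\pmod q .
\]
Thus the class of $E\dlog f$ in $\prod_nW/nW$ is divisible by every power of $p$, and so it is zero.
\end{proof}

\end{document}
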